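# Beyond Regularity: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Jin showed that quasi-regular and quasi-MHR distributions are closed under order statistics, and that several tight revenue guarantees survive the passage from regular to quasi-regular buyers. We give short, self-contained proofs of the closure theorems and of three such guarantees. Closure for quasi-regular distributions follows by comparing the degrees of two polynomials. The tight $0.3817$-approximation of sequential pricing by uniform pricing, previously obtained by reduction to a theorem of Jin, Lu, Tang and Xiao, follows from one potential function. The Bulow–Klemperer theorem for asymmetric buyers and the $\frac12$-approximation from a single sample each take a paragraph.

## 1 Introduction

Guarantees for simple auctions usually assume that values are *regular* [M81] or have a *monotone hazard rate* (MHR). Feng and Jin [FJ24] relaxed these assumptions to *quasi-regularity* and *quasi-MHR*, which ask for monotonicity only on average. Their theory has two layers:

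- **Structure.** Unlike the classical families, the relaxed families are closed under order statistics of independent, non-identical values.
- **Revenue.** Several classical guarantees extend to the relaxed families with no loss.

They do not designate a single main theorem. We take it to consist of the closure theorem and their first revenue result, on uniform pricing. We prove both at full strength, along with their lossless single-item results on duplicates and on a single sample. No proof below invokes a theorem or lemma of [FJ24] or [JLTX20].

### 1.1 Our Contributions

#### Structural Results (Section 3)

**Result 1** (Theorems 3.1–3.3). *Order statistics of independent quasi-regular (resp. quasi-MHR) values are quasi-regular (resp. quasi-MHR). Order statistics of i.i.d. regular (resp. MHR) values are regular (resp. MHR).*

For quasi-regular values, [FJ24, Section 3.4] uses induction on the number of buyers and verifies rational inequalities in two cases. We write the odds of an order statistic as a ratio of polynomials in which every term of the numerator has higher degree than every term of the denominator. The theorem can be read off from this formula.

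For i.i.d. values, [FJ24, Section 3.3] treats the two families separately, each by a computation for extremal distributions followed by a tangent reduction. We settle both with one binomial tail bound.

**Comparison with reliability theory.** Quasi-MHR is the classical *increasing failure rate average* condition, so Theorem 3.3 goes back to Birnbaum, Esary and Marshall [BEM66]. Our proof of it condenses the norm argument of Block and Savits [BS76], and we claim no new idea there.

Theorem 3.2 can also be derived by integrating a Moore–Shannon-type differential inequality for monotone systems [MS56, BES61, EP63a]. The degree comparison needs neither that inequality nor the integration. Closure for general reference distributions is studied in [LL83].

The MHR half of Theorem 3.1 is due to Esary and Proschan [EP63b]. Its framing as a composition of convex maps appears in [ABGP21] for the maximum.

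#### Approximation by Bayesian Simple Mechanisms (Section 4)

**Result 2** (Theorem 4.1). *For asymmetric quasi-regular buyers, uniform pricing is a tight $\approx0.3817$-approximation to sequential pricing.*

The proof in [FJ24, Section 4.1] reduces to regular buyers and cites [JLTX20, Theorem 1], which carries the difficulty. That theorem is proved by transforming a mathematical program and then replacing each buyer by a spectrum of small buyers. We prove the quasi-regular statement directly, which also reproves the cited theorem.

**Comparison with [AHNPY19, JLTX20].** The constant, the extremal instance, the fallback value $1$, the removal of the first unit of revenue and the logarithmic relaxation of the constraint all come from these works. Our contribution is the treatment of the central comparison between one buyer and a spectrum (Lemma 4.2). We deduce it from the single inequality $Z'\le-(1-2Y)Z$, and a backward induction finishes the proof. The recent work [JL26] studies a different regime, in which all buyers are assumed to be small.

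#### Approximation by Prior-Independent Mechanisms (Section 5)

**Result 3** (Theorem 5.1). *For asymmetric quasi-regular buyers, the second price auction with one duplicate earns at least as much as the second price auction with any uniform reserve.*

This extends [BK96] and the one-buyer case in [HR14]. We duplicate the same buyer and use the same tail bound as [FJ24, Section 5.1]. In place of an auxiliary auction and virtual surplus, we bound the relevant integrand by an exact derivative.

#### Approximation with a Single Sample (Section 6)

**Result 4** (Theorem 6.1). *For asymmetric quasi-regular buyers, posting one sample of the highest value is a tight $\frac12$-approximation to the best uniform reserve.*

The proof in [FJ24, Section 6] divides the area under a revenue curve into infinitesimal strips. We combine the symmetrization of [DRY15] with an elementary case of the van den Berg–Kesten inequality [vdBK85], proved in place.

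### 1.2 Further Discussions

We do not revisit the results of [FJ24] on downward-closed settings, revenue gaps for symmetric buyers, sample complexity or cost prophet inequalities. Their approximation guarantees against Myerson's auction for asymmetric buyers in the single-item setting follow from Results 2–4 and known results, as they explain.

## 2 Preliminaries

**Notations.** Values $X_1,\dots,X_n$ are independent and nonnegative, and atoms are allowed. We write
$$S(v)=\Pr[X\ge v],\qquad F(v)=1-S(v),\qquad O(v)=F(v)/S(v)\in[0,\infty],$$
and call $O$ the *odds*. The subscript $i$ refers to $X_i$, and $(k{:}n)$ refers to the $k$-th largest value. For $v>0$, set $S_{(0:n)}(v)=1$, and $S_{(k:n)}(v)=0$ if $k>n$.

**Distribution Families.** A distribution is:

- *regular* if its revenue curve is concave, or equivalently if $1/S$ is convex (see, e.g., [E13]);
- *MHR* if $-\ln S$ is convex;
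- *quasi-regular* if $vS(v)/F(v)$ is nonincreasing, that is, $O(tv)\le tO(v)$ for all $v>0$ and $0<t\le1$;
- *quasi-MHR* if $-\ln S(v)/v$ is nondecreasing, that is, $S(sv)\le S(v)^s$ for all $v>0$ and $s\ge1$.

These are the definitions of [FJ24]. Taking one-sided limits shows that the convention at atoms is immaterial. The two forms of regularity agree because the perspective map $(q,y)\mapsto(y/q,1/q)$ and its inverse preserve convexity, and this map takes the region under the revenue curve to the epigraph of $1/S$.

A regular distribution is quasi-regular, since $O=1/S-1$ is convex and vanishes at $0$. Rearranging the definition of quasi-regularity gives, whenever $F(p)>0$,
$$F(v)\le\frac{v}{v+r}\quad\text{for }0<v\le p,\qquad\text{where } r=\frac{pS(p)}{F(p)}. \tag{1}$$
Equality holds at $v=p$.

**Mechanisms.** One item is for sale.

- $\mathsf{BOUP}=\sup_p\,pS_{(1:n)}(p)$ is the best revenue from a uniform price.
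- $\mathsf{BOSP}$ is the supremum revenue from take-it-or-leave-it offers, over all orders and individual prices.
- $\mathsf{BOUR}=\sup_\tau\mathsf{SPA}_\tau$, where the second price auction with reserve $\tau$ earns
$$\mathsf{SPA}_\tau=\tau S_{(1:n)}(\tau)+\int_\tau^\infty S_{(2:n)}(v)\,dv. \tag{2}$$
- $\mathsf{SPA}_{\oplus1}$ is the revenue of the second price auction without reserve, after an independent copy of the best-chosen buyer is added.
- $\mathsf{IP}$ is the revenue from posting an independent sample of the highest value as a uniform price.

## 3 Structural Results

### 3.1 Order Statistics of Symmetric Regular/MHR Distributions

**Theorem 3.1.** *Every order statistic of i.i.d. regular (resp. MHR) values is regular (resp. MHR).*

*Proof.* Let $\beta_j=\binom nj q^j(1-q)^{n-j}$ and $B(q)=\sum_{j\ge k}\beta_j$, so that $S_{(k:n)}=B\circ S$. Put $G_0(q)=-\ln q$ and $G_1(q)=1/q$. For $\lambda\in\{0,1\}$, we must show that $G_\lambda\circ B\circ S$ is convex whenever $G_\lambda\circ S$ is. It suffices that the increasing map $G_\lambda\circ B\circ G_\lambda^{-1}$ be convex.

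The slope of this map at $G_\lambda(q)$ is $(q/B)^{1+\lambda}B'$. As $G_\lambda$ is decreasing, we need the slope to be nonincreasing in $q\in(0,1)$. By logarithmic differentiation, this means
$$1+\lambda+qB''/B'\le(1+\lambda)\,qB'/B.$$
Let $\theta=\beta_{k+1}/\beta_k=\frac{(n-k)q}{(k+1)(1-q)}$. The identity $qB'=k\beta_k$ gives $qB''/B'=k-1-(k+1)\theta$. Since $\beta_{j+1}\le\theta\beta_j$ for $j\ge k$, we have $B-\beta_k\le\theta B$. Hence the left side is
$$k+\lambda-(k+1)\theta\;\le\;(k+\lambda)(1-\theta)\;\le\;(k+\lambda)\frac{\beta_k}{B}\;\le\;(1+\lambda)\frac{k\beta_k}{B}.\qquad\blacksquare$$

### 3.2 Order Statistics of Asymmetric Quasi-Regular/-MHR Distributions

**Theorem 3.2.** *Every order statistic of independent quasi-regular values is quasi-regular.*

*Proof.* Put $m=n-k+1$. Given $n$ independent events with odds $x\in[0,\infty]^n$, let $\Phi(x)$ be the odds that at least $m$ of them occur. Then $\Phi$ is continuous and nondecreasing, and for finite $x$,
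$$\Phi(x)=\frac{\sum_{|A|\ge m}\prod_{i\in A}x_i}{\sum_{|A|\le m-1}\prod_{i\in A}x_i}\qquad(A\subseteq[n]).$$
Scaling $x$ by $t\in(0,1]$ multiplies each term of the numerator by at most $t^m$, and each term of the denominator by at least $t^{m-1}$. So $\Phi(tx)\le t\Phi(x)$, and by continuity this holds for infinite odds too.

The $k$-th largest value is below $v$ exactly when at least $m$ values are. Writing $\mathbf O=(O_1,\dots,O_n)$, we get
$$O_{(k:n)}(tv)=\Phi(\mathbf O(tv))\le\Phi(t\,\mathbf O(v))\le t\,\Phi(\mathbf O(v))=t\,O_{(k:n)}(v).\qquad\blacksquare$$

**Theorem 3.3.** *Every order statistic of independent quasi-MHR values is quasi-MHR.*

*Proof.* Fix $v>0$ and $s\ge1$. We show $S_{(k:n)}(sv)\le S_{(k:n)}(v)^s$ by induction on $n$. The cases $n=0$ and $k=0$ are trivial.

Let $a=S_{(k-1:n-1)}(v)$, $b=S_{(k:n-1)}(v)\le a$ and $\xi=\mathbf 1[X_n\ge sv]$. Condition on $\xi$, apply the induction hypothesis, and use the triangle inequality in $L^s$:
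$$S_{(k:n)}(sv)^{1/s}\le\|b+(a-b)\xi\|_s\le b+(a-b)S_n(sv)^{1/s}\le b+(a-b)S_n(v)=S_{(k:n)}(v).\qquad\blacksquare$$

## 4 Approximation by Bayesian Simple Mechanisms

**Theorem 4.1** ($\mathsf{BOSP}$ vs. $\mathsf{BOUP}$). *For independent quasi-regular buyers, $\mathsf{BOSP}\le C\cdot\mathsf{BOUP}$, where*
$$C=2+\int_1^\infty\big(1-e^{-\mathcal Q(x)}\big)\,dx,\qquad \mathcal Q(x)=\ln\frac{x^2}{x^2-1}-\frac12\sum_{k\ge1}\frac1{k^2x^{2k}}.$$
*The constant is best possible, even for regular buyers.*

Numerically, $C\approx2.6202$ [JLTX20], so $1/C\approx0.3817$.

The idea is that each offer spends part of a budget, and the more has been spent, the lower later prices must be. A potential $U(b)$ bounds the revenue still available once $b$ has been spent.

**The Potential.** The function
$$\rho(y)=\frac{-\ln(1-y^2)}{y}=\sum_{k\ge1}\frac{y^{2k-1}}k$$
is an increasing bijection from $[0,1)$ to $[0,\infty)$. Comparing coefficients gives $1\le\rho'(y)\le\sum_{j\ge0}(j+1)y^j=(1-y)^{-2}$. So its inverse $Y$ satisfies $Y'\ge(1-Y)^2$. Define
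$$U(b)=\int_b^\infty\exp\Big(-\int_b^cY\Big)\,dc,\qquad Z=-U'=1-YU.$$
Since $Y(b)<Y(c)<1$ for $c>b$, we have $1\le U<\infty$ and $YU<1$. Thus $0<Z\le1-Y$, and
$$Z'=-Y'U+YZ\le-(1-Y)^2+YZ\le-(1-2Y)Z. \tag{3}$$

To evaluate $U(0)$, let $Q(b)=\int_0^bY$. With $y=Y(b)$,
$$Q(b)=\int_0^yu\rho'(u)\,du=\sum_{k\ge1}\frac{2k-1}{2k^2}\,y^{2k}=\mathcal Q(1/y).$$
Under the probability density $Ye^{-Q}$ on $(0,\infty)$, the variable $1/Y$ has mean $U(0)$. It is at least $1$, and it exceeds $x>1$ with probability $1-e^{-\mathcal Q(x)}$. Therefore $1+U(0)=C$.

**Lemma 4.2** (One Offer). *Let $b,r\ge0$ and $b'=b+\ln(1+r)$. If $p>0$ satisfies $1/p\ge Y(b')$, and $q=r/(p+r)$, then*
$$pq+(1-q)U(b')\le U(b).$$

*Proof.* Put $y=Y(b')$ and $\Delta=\ln(1+r)$. On $[b,b']$ we have $Y\le y$, so (3) gives $Z(b'-s)\ge Z(b')e^{(1-2y)s}$ for $0\le s\le\Delta$. By convexity, $e^{ys}\le1+y(e^s-1)$. Hence
$$U(b)-U(b')=\int_0^\Delta Z(b'-s)\,ds\ge Z(b')\int_0^\Delta\frac{e^s\,ds}{(1+y(e^s-1))^2}=\frac{rZ(b')}{1+ry}.$$
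As $1/p\ge y$ and $Z(b')=1-yU(b')>0$, the last expression is at least
$$\frac{r\,(1-U(b')/p)}{1+r/p}=q\,(p-U(b')).\qquad\blacksquare$$

*Proof of Theorem 4.1 (the inequality).* The cases $\mathsf{BOUP}\in\{0,\infty\}$ are trivial, so scale to $\mathsf{BOUP}=1$. Fix prices $p_i$ and let $q_i=S_i(p_i)$.

In any order, the revenue is at most the expected maximum of $1$ and the prices that would be accepted. Prices at most $1$ do not affect this maximum, so drop those buyers and relabel to get $p_1\ge\dots\ge p_n>1$. The expected maximum is then $W_1$, where
$$W_{n+1}=1,\qquad W_i=p_iq_i+(1-q_i)W_{i+1}.$$

Put $a_i=p_iq_i\le1$, $r_i=a_i/(1-q_i)$ and $y_i=1/p_i$, so that $q_i=r_i/(p_i+r_i)$. The uniform price $p_j$ earns at most $1$, so $\prod_{i\le j}F_i(p_j)\ge1-y_j$. By (1),
$$\prod_{i\le j}(1+r_iy_j)\le\frac1{1-y_j}\qquad\text{for all }j. \tag{4}$$

**Removing the first unit of revenue.** If $\sum_ia_i\le1$, then $W_1\le2\le C$. Otherwise let $m$ be the first index with $a_1+\dots+a_m>1$, and put
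$$\sigma=\sum_{i<m}a_i\le1,\qquad \bar a=\sigma+a_m-1,\qquad \bar q=\frac{\bar a}{p_m}\le q_m,\qquad \bar r=\frac{\bar a}{1-\bar q}\le\frac{\bar a}{1-q_m}.$$
Then
$$W_1\le\sigma+a_m+(1-q_m)W_{m+1}\le1+p_m\bar q+(1-\bar q)W_{m+1}.$$
From $a_m-\bar a=1-\sigma$ we get $1+\bar r\le\sigma+r_m$. From $(1-\sigma)(1-a_m)\ge0$ we get $\bar a\le\sigma a_m$, and so $\bar r\le\sigma r_m$. Consequently, for all $y\ge0$,
$$(1+y)(1+\bar ry)\le(1+\sigma y)(1+r_my)\le\prod_{i\le m}(1+r_iy),$$
where the last step uses $r_i\ge a_i$.

Now replace $(q_m,r_m)$ by $(\bar q,\bar r)$ and update $W_m$. We have shown that the revenue is at most $1+W_m$. Dividing (4) by $1+y_j$ gives
$$\prod_{i=m}^j(1+r_iy_j)\le\frac1{1-y_j^2}\qquad\text{for }j\ge m. \tag{5}$$

**Applying the potential.** Let $b_j=\sum_{i=m}^j\ln(1+r_i)$, with $b_{m-1}=0$. Since $(1+r)^y\le1+ry$ for $y\in[0,1]$, inequality (5) gives $b_j\le\rho(y_j)$, that is, $1/p_j\ge Y(b_j)$.

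We start from $W_{n+1}=1\le U(b_n)$. By Lemma 4.2, $W_{j+1}\le U(b_j)$ implies $W_j\le U(b_{j-1})$. Thus $W_m\le U(0)$, and the revenue is at most $1+U(0)=C$. $\blacksquare$

**Example 4.3** (after [JLTX20]). Fix $L>0$ and an integer $N$, and let $\delta=L/N$. Buyer $0$ has $S_0(v)=1/(1+v)$. For $j\in[N]$, let $p_j=1/Y(j\delta)$. Buyer $j$ has $S_j(v)=\delta/(v+\delta)$ for $v\le p_j$, and $S_j(v)=0$ for $v>p_j$. Each $1/S_j$ is convex, so all buyers are regular.

*Proof of Theorem 4.1 (tightness).* For $p>1$, at most $\rho(1/p)/\delta$ of the buyers $j\ge1$ have $p_j\ge p$. Each of them rejects $p$ with probability $(1+\delta/p)^{-1}\ge e^{-\delta/p}$. So the uniform price $p$ fails to sell with probability at least
$$\frac p{p+1}\,e^{-\rho(1/p)/p}=\frac p{p+1}\Big(1-\frac1{p^2}\Big)=1-\frac1p.$$
Hence $\mathsf{BOUP}\le1$.

Offer buyer $0$ a price tending to infinity. In the limit this earns $1$ and leaves the item unsold. Then offer $p_1,\dots,p_N$ in turn, which earns
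$$\sum_{j=1}^N\delta\prod_{i=1}^j\frac1{1+\delta Y(i\delta)}\;\longrightarrow\;\int_0^Le^{-Q(b)}\,db\qquad(N\to\infty).$$
As $L\to\infty$, the total tends to $1+U(0)=C$. $\blacksquare$

## 5 Approximation by Prior-Independent Mechanisms

**Theorem 5.1** ($\mathsf{BOUR}$ vs. $\mathsf{SPA}_{\oplus1}$). *For independent quasi-regular buyers, $\mathsf{SPA}_{\oplus1}\ge\mathsf{BOUR}$. Equality holds for some regular instance.*

*Proof.* Fix a reserve $\tau$. With a duplicate, the revenue is $\int_0^\infty S_{(2:n+1)}$, and $S_{(2:n+1)}\ge S_{(2:n)}$. By (2), it suffices to choose the duplicate so that
$$\int_0^\tau F_{(2:n+1)}(v)\,dv\le\tau F_{(1:n)}(\tau). \tag{6}$$
If some $F_i(\tau)=0$, duplicating buyer $i$ makes the left side vanish. Otherwise put $r_i=\tau S_i(\tau)/F_i(\tau)$, and duplicate a buyer attaining $r=\max_ir_i$.

Let $P(v)=\prod_{i\le n}\frac v{v+r_i}$. The probability that at most one value reaches $v$ is nondecreasing in each $F_i(v)$. So (1) gives, for $0<v\le\tau$,
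$$F_{(2:n+1)}(v)\le\frac{vP(v)}{v+r}\Big(1+\frac rv+\sum_{i\le n}\frac{r_i}v\Big)\le P(v)\Big(1+\sum_{i\le n}\frac{r_i}{v+r_i}\Big)=\big(vP(v)\big)'.$$
Integrating yields (6), because $P(\tau)=F_{(1:n)}(\tau)$.

For one buyer with $S(v)=1/(1+v)$, both revenues equal $1$. $\blacksquare$

## 6 Approximation with a Single Sample

**Theorem 6.1** ($\mathsf{BOUR}$ vs. $\mathsf{IP}$). *For independent quasi-regular buyers, $\mathsf{IP}\ge\frac12\mathsf{BOUR}$. Equality holds for some regular instance.*

*Proof.* Let $X$ be the highest value, $X'$ the sample, and $S=S_{(1:n)}$. By symmetry,
$$2\,\mathsf{IP}=\mathbb E\big[X'\mathbf 1[X\ge X']+X\mathbf 1[X'\ge X]\big]\ge\mathbb E\min(X,X')=\int_0^\infty S^2.$$
Fix a reserve $\tau$. By Theorem 3.2, $X$ is quasi-regular, so (6) for the single buyer $X$ gives $\int_0^\tau S^2\ge\tau S(\tau)$.

Also $S_{(2:n)}(v)\le S(v)^2$. Indeed, conditioned on $i$ being the first buyer whose value reaches $v$, some later buyer reaches $v$ with probability at most $S(v)$. Comparing with (2), we obtain $2\,\mathsf{IP}\ge\mathsf{SPA}_\tau$.

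For one buyer with $S(v)=1/(1+v)$, we have $\mathsf{IP}=\frac12$ and $\mathsf{BOUR}=1$. $\blacksquare$

## 7 Conclusions and Future Directions

Quasi-regularity says that the odds $F/S$ grow at least linearly. Order statistics inherit this by a count of degrees, and the three revenue guarantees use it through the tail bound (1).

Feng and Jin conjecture that the constant $C$ also holds against Myerson's auction for quasi-regular buyers. Our argument does not prove this, since it summarizes each buyer by one price. It would be interesting to extend Lemma 4.2 to a buyer with a full ironed revenue curve.
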